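\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{corol}[teor]{Corollary}
\newtheorem{lemma}[teor]{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\K}{K\"ahler}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Symplectic duality characterizes symmetric spaces]{Symplectic duality characterizes symmetric spaces among K\"ahler--Einstein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Di Scala and Loi constructed a symplectic duality between a Hermitian symmetric space of noncompact type and its compact dual. Theorem \ref{main} makes this a characterization: a \K--Einstein metric of nonzero scalar curvature admits a symplectic duality in Bochner coordinates, even a local one, if and only if it is locally symmetric. No symmetry is assumed of the metric or of the map. Theorem \ref{second} drops the Einstein condition and determines all the potentials that admit a duality among those invariant under the isotropy group of a bounded symmetric domain. This includes all rotation invariant potentials.
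\end{abstract}

\maketitle

\section{Introduction}

By a theorem of McDuff \cite{mc}, a complete simply connected \K\ manifold of nonpositive curvature is symplectomorphic to $(\C^n,\omega_0)$. For a bounded symmetric domain $M$, with Bergman operator $B$, Di Scala and Loi \cite[Theorem 1.1]{dl} proved much more. The map
\[
\Psi_M(z)=B(z,z)^{-1/4}z,
\]
introduced independently by Roos \cite{roos}, is a diffeomorphism of $M$ onto $\C^n$ (D), is hereditary (H) and intertwines the isotropy action (I). Moreover (S) it pulls back $\omega_0$ to the hyperbolic form, and the form of the compact dual to $\omega_0$. Di Scala, Loi and Roos \cite{dlr} gave another proof and described all the maps with property (S).

Di Scala, Loi and Zuddas \cite{dlz} observed that (S) makes sense for general potentials. Write $\omega_f=\frac i2\partial\bar\partial f$, so that $\omega_0=\omega_{|z|^2}$. Let $\Phi$ be a real analytic \K\ potential near $0\in\C^n$, with $\Phi(0)=0$. Its \emph{dual} is $\Phi^*(z,\bar z)=-\Phi(z,-\bar z)$, provided this function is real. A \emph{symplectic duality} for $\Phi$ is a germ of smooth diffeomorphism $\Psi$ such that
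\begin{equation}\label{dual}
\Psi(0)=0,\qquad \Psi^*\omega_0=\omega_\Phi,\qquad \Psi^*\omega_{\Phi^*}=\omega_0 .
\end{equation}
A real analytic \K\ metric has a canonical potential at each point, namely Calabi's diastasis written in Bochner coordinates \cite{bo,ca}:
\begin{equation}\label{bochner}
\Phi=|z|^2+\sum_{p,q\ge2}\Phi^{[p,q]},\qquad \Phi^{[p,q]}\text{ of bidegree }(p,q).
\end{equation}
These coordinates are unique up to a unitary map. The setting of \cite{dl} is of this form, up to a common factor in the three symplectic forms.

Our main result shows that, among Einstein metrics of nonzero scalar curvature, the theorem of Di Scala and Loi is an equivalence.

\begin{teor}\label{main}
Let $\Phi$ be the potential \eqref{bochner} of a \K--Einstein metric $g$ with nonzero scalar curvature. The following are equivalent:
\begin{itemize}
\item[(a)] $\Phi$ has a dual and admits a symplectic duality;
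\item[(b)] $g$ is locally symmetric;
\item[(c)] near the origin, $\Phi$ or $\Phi^*$ is a positive multiple of the Bergman potential $-\log\det B(z,z)$ of a circled bounded symmetric domain $M$.
\end{itemize}
When they hold, $\Psi_M$ or its inverse is a symplectic duality for $\Phi$.
\end{teor}

The new implication is (a)$\Rightarrow$(c). Every bounded pseudoconvex domain carries a complete \K--Einstein metric \cite{cy,my}, and we obtain the following.

\begin{corol}\label{cor}
Let $\Omega\subset\C^n$ be a bounded pseudoconvex circular domain containing $0$, with linear coordinates that are orthonormal at $0$ for its complete \K--Einstein metric. The diastasis at $0$ admits a symplectic duality if and only if $\Omega$ is a bounded symmetric domain.
\end{corol}

The closest earlier results concern particular families. Radial potentials are treated in \cite[Theorem 1.6]{dlz}. Rotation invariant ones are treated in \cite[Theorem 1.5]{dlz}, for \emph{special} maps, those that multiply each coordinate by a real function; the answer there is a system of functional equations. Mossa and Zedda \cite{mz} proved that the ball is the only Cartan--Hartogs domain with a global symplectic duality. Loi, Mossa and Zuddas \cite{lmz} conjecture a different characterization of symmetric domains among \K--Einstein domains with a dual, in terms of projective embeddings. We do not address that conjecture.

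Without the Einstein condition there are many more dualities. Give $\C^n$ a positive Jordan triple product adapted to its Hermitian product (see \ref{jts}), and let $z=\sum\lambda_ae_a$ be the spectral decomposition. A \emph{spectral function} is a sum $\sum\varphi_a(\lambda_a^2)$, where $\varphi_a$ is a real analytic germ that vanishes at $0$ and depends only on the simple factor containing $e_a$. It is a \emph{spectral potential} if all $\varphi_a'(0)>0$. For a spectral potential $\Phi$ put
\[
h_a(t)=t\varphi_a'(t),\qquad \Psi_h(z)=\sum h_a(\lambda_a^2)^{1/2}e_a ,
\]
and let $\Phi^\vee$ be the spectral potential that corresponds to the inverse functions $h_a^{-1}$.

\begin{teor}\label{second}
Let $K\subset U(n)$ be the connected isotropy group of a circled bounded symmetric domain, and let $\Phi$ be a $K$-invariant real analytic \K\ potential near $0$. Then $\Phi$ admits a symplectic duality if and only if
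\begin{itemize}
\item[(i)] $\Phi$ is spectral for some adapted triple product, and
\item[(ii)] $\Phi^*\circ U=\Phi^\vee$ for some $U\in U(n)$.
\end{itemize}
In that case $U\circ\Psi_h$ is a symplectic duality.
\end{teor}

Condition (ii) holds with $U=\id$ whenever each $-h_a$ is an involution. Thus every symmetric domain has, near the origin, an infinite dimensional family of dualities. The map $\Psi_M$ is the case $h_a(t)=t/(1-t)$.

For the polydisc, $K$-invariant means rotation invariant, and the proof shows that (i) then says that $\Phi$ is a sum of radial functions of groups of coordinates. The problem of removing the word ``special'' in the rotation invariant case was raised in \cite{dlz}. Theorem \ref{second} settles its existence part for maps fixing the origin; the $\lambda$-dualities of \cite{dlz} are the dualities of $\lambda\Phi$. Invariance under the circle alone is not enough for (i), as Section \ref{example} shows.

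Theorem \ref{main} leaves out the Ricci flat case. Theorem \ref{second} implies that a $K$-invariant Ricci flat potential with a duality is flat. We do not know whether this holds without the invariance.

Section \ref{prelim} contains the preliminaries. In Section \ref{curv} we derive the Jordan identity for the curvature at the origin from the first obstruction to \eqref{dual}. Theorems \ref{main} and \ref{second} are proved in Sections \ref{proofmain} and \ref{proofsecond}, and Section \ref{example} contains the example. Two technical lemmata are proved in the appendix.

\section{Jordan triple systems, spectral potentials and their duals}\label{prelim}

\subsection{Notation}
Let $V=\C^n$. Letters as subscripts of a function denote derivatives, and $f^{[d]}$ is its homogeneous part of degree $d$. In the degree of a form, each $dz_j$ and $d\bar z_j$ counts as one. The operator $\Hess f$ is defined by $\langle(\Hess f)u,v\rangle=\sum f_{j\bar k}u_j\bar v_k$. We put $\Delta f=\tr\Hess f$ and $E=\sum z_j\partial_j$.

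A function or form is \emph{circular} if it is invariant under $z\mapsto e^{i\theta}z$. A map is circular if it commutes with these rotations. If $\xi$ generates the rotations and $f$ is circular, then
\begin{equation}\label{moment}
\iota_\xi\omega_f=-\tfrac12\,d(Ef).
\end{equation}

For a complex function $F$ consider the real vector field
\[
X_F=\tfrac12\sum\big(\overline{F_j}\,\partial_j+F_j\,\partial_{\bar j}\big).
\]
Then $\Lie_{X_F}\omega_0=\omega_{\re F}$ and $X_F(|z|^2)=\re EF$. The Hamiltonian fields of $\omega_0$ are the $X_{iH}$ with $H$ real. Hence every solution of $\Lie_X\omega_0=\omega_P$ is $X=X_F$ with $\re F=P$. For real $P$, Cartan's formula shows that the $(2,0)$ part of $\Lie_{X_F}\omega_P$ is $\frac i4\J(P,F)$, where
\[
\J(P,F)=\sum_j\partial P_{\bar j}\wedge\partial F_j .
\]
We use the same complex bilinear formula for complex $P$.

\subsection{Jordan triple systems}\label{jts}
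We follow the conventions of \cite{dl}, so $D(u,v)w=\{u,v,w\}$ and tripotents satisfy $\{e,e,e\}=2e$. A positive Hermitian Jordan triple product on $V$ is \emph{adapted} if $D(u,v)^*=D(v,u)$, its simple factors are orthogonal, and its primitive tripotents have length one. The following facts are in \cite{loos}, \cite{roos} and \cite[Section 1]{dlr}.

Let $K$ be the identity component of the automorphism group. Its Lie algebra $\mathfrak k$ contains $i\id$ and all $D(u,v)-D(v,u)$. On each simple factor, $K$ is transitive on ordered frames. Every $z$ is $\sum\lambda_ae_a$ for some frame $(e_1,\dots,e_r)$ and $\lambda_a\geq0$, and these are smooth ``polar coordinates'' on a dense open set.

Given a frame, let $W=\bigoplus\C e_a$, write its points as $z=\sum\zeta_ae_a$, and put $x_a=|\zeta_a|^2$. There is an orthogonal Peirce decomposition
\[
V=W\oplus\bigoplus_{a<b}V_{ab}\oplus\bigoplus_aV_{a0}.
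\]
For $z\in W$ the operator $D(z,z)$ equals $2x_a$ on $\C e_a$, $x_a+x_b$ on $V_{ab}$ and $x_a$ on $V_{a0}$. The space $V_{ab}$ is zero if $e_a,e_b$ lie in different simple factors.

Let $V_j(e)$ be the $j$-eigenspace of $D(e,e)$. For primitive $e$, the tangent space to the manifold of tripotents is $i\R e\oplus V_1(e)$, and $\{e,V_1(e),e\}=0$. Moreover $V_1(e)=0$ exactly when $\C e$ is a simple factor. We call such a factor a \emph{disc factor}.

In particular $\langle de_b,e_a\rangle$ is zero for $a\ne b$ and imaginary for $a=b$. So $d\lambda_a=\re\langle dz,e_a\rangle$, and a $K$-invariant real function $f$ satisfies
\begin{equation}\label{grad}
(f_{\bar j})_j=\sum_a\frac{\partial f}{\partial x_a}\lambda_ae_a .
\end{equation}
Hence $X_{if}$ annihilates all $K$-invariant functions.

\subsection{Spectral potentials}
The next proof is the polar coordinate argument of \cite{dlr}, applied to arbitrary $h_a$.

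\begin{prop}\label{spectral}
\emph{(1)} For a spectral potential $\Phi$, the map $\Psi_h$ is real analytic and commutes with $K$. It satisfies $\Psi_h^*\omega_0=\omega_\Phi$ and $\Psi_h^*\omega_{\Phi^\vee}=\omega_0$.

\emph{(2)} If $H$ and $f$ are spectral functions, the flow of $X_{iH}$ preserves $f$ and $\omega_f$.
\end{prop}

\begin{proof}
On each simple factor, $\Psi_h$ is a convergent series in the odd powers $z^{(2k+1)}=\sum\lambda_a^{2k+1}e_a$. Put $\eta_a=\im\langle de_a,e_a\rangle$. By \eqref{grad}, for $f=\sum\varphi_a(x_a)$ we have
\[
\omega_f=\tfrac12\,d\im\partial f=\tfrac12\,d\Big(\sum x_a\varphi_a'(x_a)\,\eta_a\Big).
\]
The map $\Psi_h$ fixes the frame and replaces $x_a$ by $h_a(x_a)$. This gives (1). The flow in (2) fixes $x_a$ and multiplies $e_a$ by a phase depending only on $x_a$. It therefore changes $\sum x_a\varphi_a'(x_a)\eta_a$ by a closed form.
\end{proof}

\subsection{The Bergman potential}\label{model}
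Let $g_a$ be the genus of the factor containing $e_a$, and put $\eps_a=2/g_a$. On a disc factor $\eps_a=1$. Define
\[
\Phi_M=-\sum\eps_a^{-1}\log(1-\eps_ax_a)=|z|^2+R+S+\cdots,
\]
where
\begin{equation}\label{RS}
R=\tfrac12\sum\eps_ax_a^2,\qquad S=\tfrac13\sum\eps_a^2x_a^3 .
\end{equation}
Let $B$ be the Bergman operator of the triple product multiplied by $\eps_a$ on each factor, and let $M$ be its domain. Then $\Phi_M=-\frac12\log\det B(z,z)$ and $\Hess\Phi_M=B(z,z)^{-1}$. So $\det\Hess\Phi_M=e^{2\Phi_M}$, and $\Hess R=\eps_aD(z,z)$ on each factor. Here $h_a(t)=t/(1-\eps_at)$, so $\Phi_M^\vee=\Phi_M^*$ and $\Psi_h=\Psi_M$. Thus $\Psi_M$ is a duality for $\Phi_M$.

\section{The first obstruction and the Jordan identity}\label{curv}

The equation $\J(R,R)=0$ turns out to be the Jordan identity for a quartic $R$. A duality only gives $\J(R,R+iH)=0$, with an unknown Hamiltonian $H$. The Einstein condition lets us remove $H$.

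\begin{prop}\label{jordan}
Let $R,H$ be real polynomials of bidegree $(2,2)$ with $\Delta R=2|z|^2$ and $\J(R,R+iH)=0$. Then $R$ is given by \eqref{RS} for an adapted triple product on $V$.
\end{prop}

\begin{proof}
Identify a polynomial $F$ of bidegree $(2,2)$ with the operator on $S^2V$ such that $F(z)=\langle F(z\otimes z),z\otimes z\rangle$. Extend it by zero to $V\otimes V$. Real polynomials become self-adjoint operators.

In this proof numerical subscripts denote tensor slots, $\tr_j$ is a partial trace, and $\|\cdot\|$ is the Hilbert--Schmidt norm. Let $s,u,w$ be the transpositions $(12),(23),(13)$. Let $\Pi$ be the projection onto $S^3V$, and $\Pi'=\frac12(1+s)$. The hypothesis on $\Delta R$ says $\tr_2R=\frac12\id$.

Put $A\#A'=\tr_3(A_{13}A'_{23})$ and $R^\#=R\#R$. If $A,A'$ are self-adjoint, so is $A\#A'$, and $R^\#$ commutes with $s$. A trace $\tr(A_{12}A'_{13}A''_{23})$ does not depend on the order of the three factors, as one sees on decomposable operators.

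If $(v_k)$ is the standard basis, then
\[
\sum_jR_{k\bar j}F_{jl}=8\langle F_{23}R_{12}(z\otimes v_k\otimes v_l),z\otimes z\otimes z\rangle .
\]
So $\J(R,F)=0$ means $\Pi F_{23}R_{12}(1-u)=0$. Put
\[
\Lambda(F)=(1-u)R_{12}F_{23}\Pi=(R_{12}-R_{13})F_{23}\Pi .
\]
Taking adjoints, the hypothesis becomes $\Lambda(R)=i\Lambda(H)$.

\smallskip
\emph{Step 1: the norm of $\Lambda(R)$.} Since $H_{23}\Pi R_{23}=\frac13H_{23}(1+2s)R_{23}$,
\[
\tr\big(\Lambda(R)^*\Lambda(H)\big)=\tfrac23\tr\big((1+2s)R_{23}(R_{12}^2-R_{12}R_{13})H_{23}\big).
\]
Because $sR_{23}R_{12}=R_{13}R_{12}$, the terms containing $s$ are multiples of
\[
\tr(R_{13}R_{12}^2H_{23})\qquad\text{and}\qquad\tr(R_{13}R_{12}R_{13}H_{23}).
\]
Both are real. For the first this follows from independence of the order. The second is the trace of a product of two self-adjoint operators. Put $\sigma=\tr_2R^2$ and $C=\frac i2[R,H]$. The left side above equals $-i\|\Lambda(R)\|^2$, so its imaginary part gives
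\begin{equation}\label{norm}
\|\Lambda(R)\|^2=\tfrac23\tr\big(C(R^\#-\sigma\otimes1)\big).
\end{equation}

\emph{Step 2: a contraction.} Let $F=R-iH$ and $f=\tr_2F$. Apply $\tr_3$ to $0=3\Lambda(F)=(R_{12}-R_{13})F_{23}(1+s+w)$. Using $F_{23}w=wF_{12}$ we get
\[
R(f\otimes1+1\otimes f)+RF-(R\#F)(1+s)-\tfrac12F=0 .
\]
Put $\eta=\frac12(\tr_2H\otimes1+1\otimes\tr_2H)$. Multiply on the left by $\Pi'$ and take the self-adjoint part. This gives
\begin{equation}\label{Cprime}
C':=C+i[R,\eta]=R^2+\tfrac12R-2R^\#\Pi' .
\end{equation}
Since $C'$ is a commutator with $R$, it is orthogonal to $R$ and $R^2$. Thus $\|C'\|^2=-2\tr(C'R^\#)$. The cubic function $\tr(RR^\#)=\tr(R_{12}R_{13}R_{23})$ is $U(n)$-invariant, and differentiating it gives $\tr([R,\eta]R^\#)=0$. Therefore
\[
\tr(CR^\#)=-\tfrac12\|C'\|^2 .
\]
Next, $\tr_2R^\#=\frac14\id$ and $\tr_2(R^\#s)=\sigma$, so \eqref{Cprime} gives $\tr_2C'=0$. Also $\tr_2[R,\eta]=0$, because $\tr_2R$ is scalar. Hence $\tr_2C=0$, and \eqref{norm} becomes
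\[
\|\Lambda(R)\|^2=-\tfrac13\|C'\|^2 .
\]
So $\Lambda(R)=0$.

\smallskip
\emph{Step 3: the Jordan identity.} We have
\[
R_{13}R_{23}\Pi=R_{12}R_{23}\Pi=R_{12}sR_{23}\Pi=R_{12}R_{13}\Pi .
\]
Permuting the slots, all six products of two distinct operators among $R_{12},R_{13},R_{23}$ agree on $S^3V$. So $Y=[R_{12}+R_{13},R_{23}]$ satisfies $Y\Pi=0$, and also $\Pi Y=0$ by taking adjoints.

Let $\Pi''=\frac12(1+u)$. Then $\Pi''Y=Y\Pi''=Y$ and $\Pi''s\Pi''=\Pi''w\Pi''=\frac12(3\Pi-\Pi'')$. The identity $Y+sYs+wYw=0$ holds for every $R$. Multiplying it on both sides by $\Pi''$ gives $\frac32Y=0$.

Define $\langle\{a,b,c\},d\rangle=4\langle R(a\otimes c),b\otimes d\rangle$. Then $D(a,b)^*=D(b,a)$ and $D(z,z)=\Hess R$. Taking matrix elements of $Y=0$ in the first slot shows that $D(a,b)\otimes1+1\otimes D(a,b)$ commutes with $R$. This is the Jordan identity. The triple is positive because $\tr D(z,z)=2|z|^2$. Multiplying its product by $g_a/2$ on each simple factor makes it adapted and gives \eqref{RS}.
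\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

Harish-Chandra coordinates, suitably scaled, are Bochner coordinates. So the equivalence of (b) and (c) follows from the uniqueness of Bochner coordinates and the structure of Hermitian symmetric spaces. The implication (c)$\Rightarrow$(a) is the theorem of Di Scala and Loi, in the normalization of \ref{model}. We now assume (a) and prove (c).

\subsection{Normalizations and the quartic term}
Since $\Phi^*$ is real, $\Phi$ has only terms of even degree. The Einstein condition says that $\log\det\Hess\Phi-c\Phi$ is pluriharmonic for some $c\neq0$. By \eqref{bochner} this function vanishes for $\bar z=0$, so it is zero (cf.\ \cite{al}). Thus
\[
\det\Hess\Phi=e^{c\Phi},\qquad \det\Hess\Phi^*=e^{-c\Phi^*}.
\]
Replacing $(\Phi,\Psi)$ by $(\Phi^*,\Psi^{-1})$ if necessary, we may assume $c>0$. After a dilation, $c=2$.

The top exterior powers of \eqref{dual} give $\Phi^*\circ\Psi=\Phi$. Hence $L=d\Psi(0)$ preserves $\omega_0$ and $|z|^2$, so it is unitary. Replace $\Psi$ by $L^{-1}\Psi$ and put $\Phi'=\Phi^*\circ L$. Now $\Psi$ is tangent to the identity, and
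\begin{gather}
\Psi^*\omega_0=\omega_\Phi,\qquad\Psi^*\omega_{\Phi'}=\omega_0,\qquad\Phi'\circ\Psi=\Phi,\label{sys}\\
\det\Hess\Phi=e^{2\Phi},\qquad\det\Hess\Phi'=e^{-2\Phi'}.\label{ke}
\end{gather}
From here on we work with Taylor series. The first two equations in \eqref{sys} give
\begin{equation}\label{diff}
\omega_\Phi-\omega_0=\Psi^*(\omega_0-\omega_{\Phi'}).
\end{equation}
A superscript $\circ$ denotes the average over rotations. For a map this is the average of $e^{-i\theta}\Psi(e^{i\theta}z)$.

\begin{lemma}\label{average}
Suppose that $\Phi$ and $\Phi'$ are circular in degrees less than $d$, where $d\ge6$. Then $\Psi-\Psi^\circ$ has order at least $d-1$, and $(\Phi^\circ,\Phi'^\circ,\Psi^\circ)$ satisfies \eqref{sys} in all degrees up to $d+2$.
\end{lemma}

\begin{proof}
Suppose that the lowest term $Y$ of $\Psi-\Psi^\circ$ has degree $e-1$ with $e<d$. In degree $e$, the non-circular parts of the first and third equations are $\Lie_Y\omega_0=0$ and $Y(|z|^2)=0$. So $Y=X_{iH}$ with $(E-\bar E)H=0$. Then $Y$ is circular and has zero average, so $Y=0$, a contradiction.

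Now expand \eqref{sys} in $\Psi-\Psi^\circ$, $\Phi-\Phi^\circ$ and $\Phi'-\Phi'^\circ$, and average. The linear terms disappear. The nonlinear ones have degree at least $2d-2>d+2$.
\end{proof}

The lemma applies with $d=6$. So $\Psi=\id+X+O(|z|^5)$, where $X$ is cubic and circular. Put $R=\Phi^{[4]}$, which has bidegree $(2,2)$. By \eqref{sys}, $X=X_{R+iH_0}$ with $H_0$ real of bidegree $(2,2)$.

In degree $4$, \eqref{diff} gives $\Phi'^{[4]}=-R$. In degree $6$ it shows that $\Lie_X\omega_R$ has type $(1,1)$, so $\J(R,R+iH_0)=0$. Finally \eqref{ke} gives $\Delta R=2|z|^2$. By Proposition \ref{jordan}, $R$ is the quartic term of a Bergman potential $\Phi_M$.

We claim that $\Phi=\Phi_M$ and $\Phi'=\Phi_M^*$. If not, let $d=2m+2$, with $m\ge2$, be the lowest degree in which
\[
P=\Phi-\Phi_M\qquad\text{or}\qquad P'=\Phi'-\Phi_M^*
\]
has a nonzero term. Lemma \ref{average} applies with this $d$. Linearizing \eqref{ke} gives $\Delta P^{[d]}=\Delta P'^{[d]}=0$ and
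\begin{equation}\label{kelin}
\begin{aligned}
\Delta P^{[d+2]}&=\tr(\Hess R\,\Hess P^{[d]})+2P^{[d]},\\
\Delta P'^{[d+2]}&=-\tr(\Hess R\,\Hess P'^{[d]})-2P'^{[d]}.
\end{aligned}
\end{equation}
The nonlinear terms do not enter, since they have degree at least $2d-4>d$.

\subsection{The circular part}\label{circ}
We prove that $P^{[d]}$ and $P'^{[d]}$ have zero average and that $H_0$ is a spectral function. In this subsection we replace $\Phi,\Phi',\Psi,P,P'$ by their averages. Equations \eqref{sys} then hold up to degree $d+2$, and \eqref{kelin} still holds.

Let $\gamma$ be a product of flows of fields $X_{iH}$ with $H$ spectral and of order at least $4$. By Proposition \ref{spectral}, $(\Phi_M,\Phi_M^*,\Psi_M\gamma)$ solves \eqref{sys}. Write $\Psi=\Psi_M\gamma\Theta$, starting with $\gamma=\id$. Then
\[
\Theta^*\omega_{\Phi_M}=\omega_{\Phi_M}+\omega_P,\qquad\Theta^*\omega_0=\omega_0-\Psi^*\omega_{P'} .
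\]
Suppose that $\Theta=\id+Z+\cdots$, with $Z$ of degree $2k-1$ and $2\le k\le m$. The second equation gives $Z=X_{iH}$, with $H$ real of bidegree $(k,k)$. In degree $2k+2$ the difference of the two equations is
\begin{equation}\label{LZ}
\Lie_Z\omega_R=\omega_{(P+P')^{[2k+2]}} .
\end{equation}
So $\J(R,H)=0$. By Lemma \ref{lemA}, after absorbing the flow of a spectral function into $\gamma$, we may assume that
\[
H=\sum_{a\ne b}h_{ab}z_a^k\bar z_b^k ,
\]
where the $z_a$ are the coordinates of the disc factors. Put $T_{ab}=\frac{ik}2h_{ab}z_a^k\bar z_b^k$. Then
\begin{equation}\label{ZR}
Z(R)=\sum(x_a-x_b)T_{ab},\qquad Z(S)=\sum(x_a^2-x_b^2)T_{ab}.
\end{equation}
Contracting \eqref{LZ} with $\xi$ and using \eqref{moment} gives
\begin{equation}\label{ZRP}
2Z(R)=(k+1)(P+P')^{[2k+2]}.
\end{equation}
If $k<m$ the right side vanishes, so $H=0$ by \eqref{ZR}. Repeating the argument, we reach $k=m$.

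Write $P_1=P^{[d]}$ and $P_2=P^{[d+2]}$, and similarly for $P'$. By \eqref{moment} and \eqref{sys}, $|\Psi|^2=E\Phi$ and $(E\Phi')\circ\Psi=|z|^2$. So the functions
\[
N=E\Phi+|z|^2-2\Phi,\qquad N'=E\Phi'+|z|^2-2\Phi'
\]
satisfy $N'\circ\Psi=N$. The same relation holds for $(\Phi_M,\Phi_M^*,\Psi_M\gamma)$, whose function $N_M$ begins with $S$. Subtracting,
\[
N_M\circ\Theta-N_M=(E-2)P-\big((E-2)P'\big)\circ\Psi .
\]
In degree $d$ this gives $P_1=P_1'$. By \eqref{ZRP}, $Z(R)=(m+1)P_1$. In degree $d+2$ it gives
\begin{equation}\label{key}
Z(S)=m(P_2-P_2')-(m-1)X(P_1).
\end{equation}

We apply $\Delta$ to \eqref{key}. On a disc factor, $\Hess R=2x_a$ and $X_R=\frac12x_a(z_a\partial_a+\bar z_a\partial_{\bar a})$. Also $\Delta(x_a^jT_{ab})=j(j+m)x_a^{j-1}T_{ab}$, and likewise for $x_b$. From \eqref{ZR} we find $X_RZ(R)=\frac{m+2}2Z(S)$ and
\begin{gather*}
\Delta Z(S)=2(m+1)(m+2)P_1,\qquad \Delta X_R(P_1)=(m+2)^2P_1,\\
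\tr(\Hess R\,\Hess P_1)=2(m+1)P_1 .
\end{gather*}
By \eqref{kelin}, $\Delta(P_2-P_2')=4(m+2)P_1$. Substituting in \eqref{key} and dividing by $m-1$, we obtain
\begin{equation}\label{final}
m(m+2)P_1+\Delta X_{iH_0}(P_1)=0 .
\end{equation}

Multiply \eqref{final} by $P_1$ and integrate over the unit sphere. Since $P_1$ is harmonic, the decomposition into spherical harmonics shows that $\int P_1\,\Delta X_{iH_0}(P_1)$ is a constant multiple of $\int P_1\,X_{iH_0}(P_1)$. The latter is zero, because $X_{iH_0}$ is tangent to the sphere and preserves its measure.

Hence $P_1=P_1'=0$, and $Z=0$ by \eqref{ZR}. In particular $\Theta$ has no cubic term. So $X$ is the cubic term of $\Psi_M\gamma$, and $H_0$ is spectral.

\subsection{The non-circular part}
Return to the series before averaging, and put $Q=P^{[d]}$ and $Q'=P'^{[d]}$. They are harmonic, and by \ref{circ} they have zero average. Let $Y=(\Psi-\Psi^\circ)^{[d-1]}$. In degree $d$ the non-circular part of \eqref{sys} is
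\[
\Lie_Y\omega_0=\omega_Q,\qquad\Lie_Y\omega_0+\omega_{Q'}=0,\qquad Y(|z|^2)+Q'=Q .
\]
So $Q'=-Q$, and $Y=X_F$ with $\re F=Q$ and $\re EF=2Q$. For $p>q$ the last two relations give
\[
F^{[p,q]}=\tau\,Q^{[p,q]},\qquad \tau=\frac{4-2q}{p-q}.
\]
By \eqref{bochner} only $q\ge2$ occurs in $Q$, so $\tau\le0$.

The non-circular part of \eqref{diff} in degree $d+2$ shows that $\Lie_Y\omega_R+\Lie_X\omega_Q$ has type $(1,1)$. Separating bidegrees,
\[
\tau\J(R,Q^{[p,q]})+\J(Q^{[p,q]},R+iH_0)=0 .
\]
Since $H_0$ is spectral, Lemma \ref{lemB} gives $Q^{[p,q]}=0$ for $p>q$. As $Q$ is real and has zero average, $Q=Q'=0$. This contradicts the choice of $d$. So $\Phi=\Phi_M$, and Theorem \ref{main} is proved. \qed

\subsection{Proof of Corollary \ref{cor}}
The complete \K--Einstein metric with a given constant is unique, hence circular. So its diastasis has the form \eqref{bochner} in the given coordinates, and has a dual. If $\Omega$ is symmetric, Theorem \ref{main} gives a duality.

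Conversely, suppose that there is a duality. Then the identity is a local isometry, near $0$, from a circled bounded symmetric domain $M$ to $\Omega$. Both metrics are complete and real analytic, and $M$ is simply connected. So this germ extends to a holomorphic covering $M\to\Omega$. By analytic continuation the covering is the identity, and $\Omega=M$. \qed

\section{Proof of Theorem \ref{second}}\label{proofsecond}

Sufficiency is Proposition \ref{spectral}(1). For necessity, we first make the duality equivariant to any finite order, and then restrict it to a polydisc. Rescaling on each factor, we may assume that the triple product of the given domain is adapted.

Let $K_\Phi\supset K$ be the group of unitary maps that preserve $\Phi$. A descending chain of compact Lie groups stabilizes. So for large $l$, every unitary map preserving $\Phi$ up to degree $l+1$ lies in $K_\Phi$. Let $G_l(\Phi)$ be the group of $l$-jets of diffeomorphisms that fix $0$ and preserve $\omega_0$ and $\omega_\Phi$ up to degree $l+1$. It is a real algebraic group.

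\begin{lemma}\label{maximal}
For large $l$, $K_\Phi$ is a maximal compact subgroup of $G_l(\Phi)$.
\end{lemma}

\begin{proof}
Let $\Gamma\supset K_\Phi$ be a compact subgroup. The jets tangent to the identity form a unipotent group, so $\Gamma$ is isomorphic to its group $\Gamma_1$ of linear parts.

The compact group $\Gamma_1$ commutes with some complex structure compatible with $\omega_0$. It contains the scalar rotations, so this structure commutes with the standard one. Two commuting compatible complex structures coincide. Hence $\Gamma_1\subset U(n)$, and the rotations are central in $\Gamma$. By \eqref{moment}, $\Gamma$ preserves $E\Phi$ up to degree $l+1$.

Now linearize $\Gamma$ degree by degree, by the usual averaging. Suppose that its elements are $\delta=\delta_1\circ(\id+Z_\delta+\cdots)$, with $\delta_1$ linear and $Z_\delta$ homogeneous of degree $j\le l$. The fields $Z_\delta$ are Hamiltonian, and $Z_{\delta'\delta}=\delta_1^*Z_{\delta'}+Z_\delta$. Their average $Z$ over $\Gamma$ satisfies $Z_\delta=Z-\delta_1^*Z$. Since $Z_\delta=0$ for $\delta\in K$, the field $Z$ is $K$-invariant.

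Conjugation by the flow of $Z$ removes the terms of degree $j$ and fixes $K$. By \eqref{grad} this flow preserves the $K$-invariant function $E\Phi$. After finitely many steps we find that $\Gamma_1$ preserves $E\Phi$, and hence $\Phi$, up to degree $l+1$. So $\Gamma_1=K_\Phi$, and $\Gamma=K_\Phi$.
\end{proof}

The lemma also applies to $\Phi^*$. A duality $\Psi$ conjugates $G_l(\Phi)$ onto $G_l(\Phi^*)$. In a Lie group with finitely many components, all maximal compact subgroups are conjugate \cite[Chapter XV]{ho}. So, after composing $\Psi$ with an element of $G_l(\Phi)$, we obtain a jet $\Psi_l$ that satisfies \eqref{dual} up to degree $l+1$ and conjugates $K_\Phi$ onto $K_{\Phi^*}$.

Let $L$ be its linear part. It conjugates multiplication by $i$ to a unitary complex structure compatible with $\omega_0$, which must be the standard one. So $L$ is complex linear, and $L=U_lA^{1/2}$ with $U_l$ unitary and $A=\Hess\Phi(0)$. Since $A$ commutes with $K$, the polynomial map $U_l^{-1}\Psi_l$ commutes with $K$, and $\Phi^*\circ U_l$ is $K$-invariant.

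The span $W$ of a frame is the common fixed space of the elements $\exp(i\pi D(e_a,e_a))\in K$. So $U_l^{-1}\Psi_l$ preserves $W$. It also commutes with the torus generated by the $iD(e_a,e_a)$, which rotates the coordinates $\zeta_a$ separately. Hence it matches the moment maps of this torus on $W$, up to degree $l+1$.

Let $l\to\infty$ along a subsequence with $U_l\to U$. Then $\Phi^*\circ U$ is $K$-invariant. Write $F(x_1,\dots,x_r)$ and $G(y_1,\dots,y_r)$ for the restrictions to $W$ of $\Phi$ and $\Phi^*\circ U$. With subscripts denoting real partial derivatives, the moment map relations become in the limit
\begin{equation}\label{toric}
y_a=x_aF_a(x)\quad\Longrightarrow\quad y_aG_a(y)=x_a .
\end{equation}
For special maps these are the equations of \cite[Theorem 1.5]{dlz}. We now solve them.

By \eqref{toric}, $dG=\sum(dx_a+x_a\,dF_a/F_a)$. This form is closed, so
\[
F_{ab}\,(F_a-F_b)=0\qquad\text{for all }a,b .
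\]
Declare $a\sim b$ if $F_a\equiv F_b$. By analyticity $F_{ab}=0$ for inequivalent indices. Hence
\[
F=\sum_I\varphi_I\Big(\sum_{a\in I}x_a\Big),
\]
where $I$ runs over the equivalence classes.

The function $F$ is symmetric in the variables of each simple factor. So a class with at least two elements contains all the indices of every simple factor that it meets. On the sum of those factors $\Phi$ is radial, that is, spectral for the triple product of the ball. On each remaining simple factor all classes are singletons, and $\Phi$ is spectral for the original product. This proves (i).

With $h_I(t)=t\varphi_I'(t)$, equation \eqref{toric} gives $G_a(y)=h_I^{-1}(t)/t$ for $a\in I$, where $t=\sum_{b\in I}y_b$. So $\Phi^*\circ U=\Phi^\vee$ on $W$, and everywhere by $K$-invariance. This proves (ii). \qed

\medskip
Finally, suppose that a spectral potential is Ricci flat. On each simple factor $\log\det\Hess\Phi$ is circular and pluriharmonic, hence constant. A first non-quadratic term of $\Phi$ on that factor would then be harmonic. It would also be a nonzero multiple of $\sum x_a^k$, which has constant sign. So there is no such term, and the metric is flat.

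\section{A circular potential with a duality that is not spectral}\label{example}

On $\C^2$ put $w=z_1\bar z_2$. Define real analytic germs $v_\pm(w)$, vanishing at $0$, by $w=v_\pm e^{\mp\bar v_\pm}$. Set
\[
\Psi_\pm(z_1,z_2)=\big(e^{\pm\bar v_\pm}z_1,\ e^{\pm v_\pm}z_2\big).
\]
The map $\Psi_+$ sends $w$ to $v_+e^{\bar v_+}$, so $\Psi_-=\Psi_+^{-1}$. Moreover $v_-(w)=-v_+(-w)$.

Use the holomorphic coordinates $\rho+i\psi=\log(z_1z_2)$ and $s+i\theta=\log(z_1/z_2)$. In these coordinates
\[
2\omega_0=d\big(e^\rho(\cosh s\,d\psi+\sinh s\,d\theta)\big).
\]
The map $\Psi_\pm$ fixes $s$ and $\psi$. With $v=v_\pm$, it sends $\rho+i\theta=\log v\mp\bar v$ to $\rho'+i\theta'=\log v\pm\bar v$. It follows that $d\rho'\wedge d\theta'=d\rho\wedge d\theta$ and $\rho'_\theta=\theta'_\rho$. Hence
\begin{align*}
2e^{-\rho'}\Psi_\pm^*\omega_0={}&\cosh s\,\big(\rho'_\rho\,d\rho\wedge d\psi+\theta'_\theta\,ds\wedge d\theta-\rho'_\theta(d\rho\wedge ds+d\psi\wedge d\theta)\big)\\
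&+\sinh s\,(d\rho\wedge d\theta+ds\wedge d\psi),
\end{align*}
which has type $(1,1)$.

So $\Psi_\pm^*\omega_0=\omega_{\Phi_\pm}$ for circular \K\ potentials $\Phi_\pm$. By \eqref{moment}, $E\Phi_\pm=|z|^2e^{\pm2\re v_\pm}$. The relation between $v_+$ and $v_-$ gives $\Phi_+^*=\Phi_-$. Thus $\Psi_+$ is a symplectic duality for
\[
\Phi_+=|z|^2\Big(1+\re w+\tfrac23\big(|w|^2+(\re w)^2\big)+\cdots\Big).
\]
In the coordinates $(z_1\pm z_2)/\sqrt2$, the quartic term is half the difference of the fourth powers of their moduli. Its connected stabilizer in $U(2)$ is the torus rotating these two coordinates. This torus preserves $\re w$ but not $|w|^2$. So no $2$-torus in $U(2)$ preserves $\Phi_+$, whereas every spectral potential on $\C^2$ is invariant under one.

\section{Appendix: two technical results on positive triple systems}

Here $V$ has an adapted triple product, and $R=\frac12\sum\eps_ax_a^2$ with $\eps_a>0$ constant on simple factors. We write $F''(u,v)=\sum F_{jk}u_jv_k$ and $F_v=\sum F_jv_j$. Then
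\begin{equation}\label{JR}
\J(R,F)(u,v)=F''\big((\Hess R)u,v\big)-F''\big(u,(\Hess R)v\big).
\end{equation}

\begin{lemma}\label{lemA}
Let $H$ be real of bidegree $(k,k)$, with $k\ge2$ and $\J(R,H)=0$. Then $H$ is the sum of a spectral function and a polynomial $\sum_{a\neq b}h_{ab}z_a^k\bar z_b^k$ in the coordinates of the disc factors.
\end{lemma}

\begin{proof}
Fix any frame. For generic $z\in W$ the eigenvalues $2\eps_ax_a$ of $\Hess R$ are simple. By \eqref{JR} and continuity, $H''(e_a,v)=0$ on $W$ whenever $v\perp e_a$. Taking $v=e_b$ and using the reality of $H$, we get
\[
H|_W=\sum_{a,b}h_{ab}\zeta_a^k\bar\zeta_b^k .
\]
For $v\perp W$ we get $(k-1)H_v=H''(z,v)=0$. So at points of $W$ the form $dH$ vanishes on $W^\perp$.

Let $\kappa,\kappa'\in\mathfrak k$ both map $W$ into $W^\perp$, and let $z\in W$. The last statement, applied to translated frames, gives $dH_{\delta z}(\delta\kappa z)=0$ for all $\delta\in K$. Differentiate in the direction $\kappa'$, exchange $\kappa$ and $\kappa'$, and subtract. This gives $dH_z([\kappa,\kappa']z)=0$.

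Suppose that $\C e_a$ is not a disc factor. Choose $0\ne v\in V_{ac}$ with $c\ne a$, where $c=0$ is allowed and then $e_0=0$. Put $v^*=\{e_a,v,e_c\}\in V_{ac}$ and
\[
\kappa=D(v,e_a)-D(e_a,v),\qquad\kappa'=i\big(D(v,e_a)+D(e_a,v)\big).
\]
The Peirce rules give $\kappa z=\zeta_av-\zeta_cv^*$ and $\kappa'z=i(\zeta_av+\zeta_cv^*)$. Since $\kappa$ and $\kappa'$ are skew-adjoint, the component of $[\kappa,\kappa']z$ in $W$ is
\[
-2i|v|^2\zeta_ae_a+2i|v^*|^2\zeta_ce_c .
\]
With $\theta_a=\arg\zeta_a$, we obtain $|v|^2\,\partial H/\partial\theta_a=|v^*|^2\,\partial H/\partial\theta_c$ on $W$; the right side is absent if $c=0$. For $b\ne a$, the monomial $\zeta_a^k\bar\zeta_b^k$ has weight $k$ in $\theta_a$ and weight $0$ or $-k$ in $\theta_c$. Hence $h_{ab}=0$, and also $h_{ba}=0$.

So the off-diagonal terms involve only disc factors. These lie in every $W$, so the terms do not depend on the frame. Subtract them from $H$. The remainder equals $\sum h_{aa}x_a^k$ on each $W$, and its differential vanishes on $W^\perp$. It is therefore annihilated by $\mathfrak k$. Thus $h_{aa}$ depends only on the simple factor, and the remainder is spectral.
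\end{proof}

\begin{lemma}\label{lemB}
Let $Q$ be a harmonic polynomial of bidegree $(p,q)$, with $p>q\ge2$. Let $F=\frac12\sum\mu_ax_a^2$, where $\mu_a\in\C$ is constant on simple factors and $\re\mu_a>0$. If $\tau\le0$ and $\tau\J(R,Q)+\J(Q,F)=0$, then $Q=0$.
\end{lemma}

\begin{proof}
Restrict the equation to the span $W$ of any frame. By \eqref{grad}, the first derivatives of $R$ and $F$ in directions orthogonal to $W$ vanish on $W$. So only $Q|_W$ is involved. Put $\alpha_a=\zeta_a\partial/\partial\zeta_a$ and $\beta_a=\bar\zeta_a\partial/\partial\bar\zeta_a$. The coefficient of $d\zeta_a\wedge d\zeta_b$, multiplied by $\zeta_a\zeta_b$, gives
\begin{equation}\label{poly}
x_a\alpha_b(2\tau\eps_a\alpha_a-\mu_a\beta_a)Q=x_b\alpha_a(2\tau\eps_b\alpha_b-\mu_b\beta_b)Q\qquad(a\neq b).
\end{equation}
We use $\alpha_a,\beta_a$ also for the exponents of a monomial.

Equation \eqref{poly} holds separately for each component of $Q|_W$ with fixed weights $\alpha_a-\beta_a$. Take a nonzero component. Its weights add up to $p-q>0$, so some index $a$ has $\alpha_a>\beta_a$ in all its monomials. Fix $b\neq a$ and choose a monomial with maximal $\beta_b$. Its contribution to the right side of \eqref{poly} cannot cancel, so $2\tau\eps_b\alpha_b=\mu_b\beta_b$. Real parts give $\beta_b=0$.

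This holds for every $b\ne a$. So the component is a single monomial with $\beta_a=q$, and the right side of \eqref{poly} vanishes on it. The left side then gives $\alpha_b=0$ for $b\ne a$. Thus
\begin{equation}\label{additive}
Q\Big(\sum\zeta_ae_a\Big)=\sum\zeta_a^p\bar\zeta_a^q\,Q(e_a).
\end{equation}

It remains to prove that $Q(e)=0$ for every primitive tripotent $e$. The nonzero multiples of primitive tripotents form a complex submanifold $\mathcal C$, whose tangent space at $z=\zeta e$ is $\C e\oplus V_1(e)$. Let $v\in V_1(e)$, and let $\eps,\mu$ be the constants of the factor containing $e$. At $z$ we have $F''(\cdot,v)=0$, because $\{e,v,e\}=0$, and $F_j=\mu|z|^2\bar z_j$. Evaluating the equation on the pair $(z,v)$ gives
\[
\big(\tau\eps(p-1)-\mu q\big)|z|^2Q_v=0 .
\]
So $Q_v=0$. Together with $EQ=pQ$, this says that $\partial Q=pQ\,\partial\log|z|^2$ on $\mathcal C$. Applying $\bar\partial$, we get $Q_{v\bar v}(e)=p|v|^2Q(e)$ for $v\in V_1(e)$.

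By homogeneity $Q_{e\bar e}(e)=pq\,Q(e)$. For $v\in V_0(e)$, formula \eqref{additive} gives $Q(e+\zeta v)=Q(e)+Q(\zeta v)$, so $Q_{v\bar v}(e)=0$. Therefore
\[
0=\Delta Q(e)=p\big(q+\dim V_1(e)\big)Q(e),
\]
and $Q=0$ by \eqref{additive}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{al} C. Arezzo and A. Loi, \emph{A note on \K--Einstein metrics and Bochner's coordinates}, Abh. Math. Sem. Univ. Hamburg 74 (2004), 49--55.

\bibitem{bo} S. Bochner, \emph{Curvature in Hermitian metric}, Bull. Amer. Math. Soc. 53 (1947), 179--195.

\bibitem{ca} E. Calabi, \emph{Isometric imbedding of complex manifolds}, Ann. of Math. 58 (1953), 1--23.

\bibitem{cy} S.-Y. Cheng and S.-T. Yau, \emph{On the existence of a complete \K\ metric on noncompact complex manifolds and the regularity of Fefferman's equation}, Comm. Pure Appl. Math. 33 (1980), 507--544.

\bibitem{dl} A. J. Di Scala and A. Loi, \emph{Symplectic duality of symmetric spaces}, Adv. Math. 217 (2008), 2336--2352; arXiv:math/0603141.

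\bibitem{dlr} A. J. Di Scala, A. Loi and G. Roos, \emph{The bisymplectomorphism group of a bounded symmetric domain}, Transform. Groups 13 (2008), 283--304; arXiv:0707.2125.

\bibitem{dlz} A. J. Di Scala, A. Loi and F. Zuddas, \emph{Symplectic duality between complex domains}, Monatsh. Math. 160 (2010), 403--428; arXiv:0803.3536.

\bibitem{ho} G. Hochschild, \emph{The Structure of Lie Groups}, Holden-Day (1965).

\bibitem{lmz} A. Loi, R. Mossa and F. Zuddas, \emph{\K\ duality and projective embeddings}, arXiv:2409.13263.

\bibitem{loos} O. Loos, \emph{Bounded Symmetric Domains and Jordan Pairs}, Lecture Notes, Irvine (1977).

\bibitem{mc} D. McDuff, \emph{The symplectic structure of \K\ manifolds of nonpositive curvature}, J. Differential Geom. 28 (1988), 467--475.

\bibitem{my} N. Mok and S.-T. Yau, \emph{Completeness of the \K--Einstein metric on bounded domains and the characterization of domains of holomorphy by curvature conditions}, Proc. Sympos. Pure Math. 39, Part 1 (1983), 41--59.

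\bibitem{mz} R. Mossa and M. Zedda, \emph{Symplectic geometry of Cartan--Hartogs domains}, arXiv:2010.05854.

\bibitem{roos} G. Roos, \emph{Jordan triple systems}, in Analysis and Geometry on Complex Homogeneous Domains, Progress in Mathematics 185, Birkh\"auser (2000), 425--534.

\end{thebibliography}

\end{document}
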